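\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\dx}{\,\mathrm{d}x}
\newcommand{\dt}{\,\mathrm{d}t}
\newcommand{\ds}{\,\mathrm{d}\sigma}
\newcommand{\dxdt}{\,\mathrm{d}x\mathrm{d}t}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\renewcommand{\rho}{\varrho}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\spt}{spt}
\subjclass[2020]{35B65, 35K65, 35K67, 35R35, 80A22}
\keywords{Porous medium equation, Stefan problem, maximal monotone graph,
higher integrability}

\begin{document}
\title[Higher integrability for arbitrary monotone nonlinearities]
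{Higher integrability for diffusion equations with an\\
arbitrary monotone nonlinearity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We establish higher integrability of $Dv$ for systems
$\partial_tu-\Div\A(x,t,Dv)=\Div F$ with bounded $u\in\beta(v)$, where
$\beta$ is the subdifferential of an arbitrary convex function. The data
are measurable in space and have a fractional order of regularity in time.
Under time-independent boundary conditions the estimate does not depend on
$\beta$ at all. If $\beta^{-1}$ is H\"older continuous, no boundary
condition is needed. For the Laplacian we find the optimal universal
exponent, which is $4$. Regularity in time cannot be dispensed with: in the
classical Stefan problem, a continuous $F$ can destroy all higher
integrability.
\end{abstract}
\maketitle

\section{Introduction}
This paper deals with nonlinear diffusion equations modelled on
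\begin{equation}\label{model}
  \partial_tu-\Delta v=0,\qquad u\in\beta(v),
  \qquad\mbox{in }\Omega_T:=\Omega\times(0,T),
\end{equation}
where $\beta$ is a maximal monotone graph. The choice $v=|u|^{m-1}u$ gives
the porous medium equation for $m>1$ and the fast diffusion equation for
$m<1$. Jumps of $\beta$ describe phase transitions, as in the Stefan
problem. Where $\beta$ is constant the equation becomes elliptic, as in
Richards' equation and in Hele-Shaw flow. A general graph may show all these
types of behaviour at infinitely many levels and on all scales. We treat the
wider class of systems
\begin{equation}\label{system}
  \partial_tu-\Div\A(x,t,Dv)=\Div F,\qquad u\in\beta(v):=\partial\Phi(v),
\end{equation}
with a convex function $\Phi$ on $\R^N$ and a monotone vector field $\A$ of
$p$-Laplace type, $1<p<\infty$. The natural existence theory, which goes
back to Alt \& Luckhaus \cite{AL}, provides solutions with $Dv\in L^p$. We
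ask whether in fact $Dv\in L^{p+\eps}_{\rm loc}$, and how $\eps$ depends on
$\beta$.

For elliptic systems this self-improvement is due to Gehring \cite{Ge} and
Meyers \& Elcrat \cite{ME}. For $\beta(v)=v$ it was proved by Giaquinta \&
Struwe \cite{GSt} if $p=2$, and by Kinnunen \& Lewis \cite{KL} if
$p>\frac{2n}{n+2}$. Gianazza \& Schwarzacher \cite{GS1,GS2} were the first
to treat a nonlinear $\beta$, for non-negative solutions of the porous
medium and fast diffusion equations. Their work was extended to systems
\cite{BDKoS,BDS} and to doubly nonlinear problems \cite{BDKiS,MSS}. The
obstacle problem for the fast diffusion equation with
$m>\frac{(n-2)_+}{n+2}$, which was our starting point, is due to Cho \&
Scheven \cite{CS}. Sub-critical exponents have recently been reached in
\cite{BDGL1,BDGL2,Li}, for solutions that are locally bounded or integrable
enough to be so. In all these papers $\beta$ is a power. The proofs use
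intrinsic cylinders built from this power, and $\eps$ depends on it.

Explicit exponents are known for the model equation. The pressure of
non-negative solutions to the porous medium equation has its gradient in
$L^4$, uniformly as $m\to\infty$; see Mellet, Perthame \& Quir\'os
\cite{MPQ}, David \& Perthame \cite{DP}, and \cite{DSS}. These proofs
exploit the special form of the pressure equation. We are not aware of any
earlier higher integrability result that covers general graphs.

We show that higher integrability does not rely on the shape of $\beta$.
By Theorem~\ref{thm:main}, it holds for every convex $\Phi$, every $p>1$ and
every dimension, provided the data have some fractional regularity in time.
Under time-independent boundary conditions, neither the exponent nor the
constant depends on $\beta$. Theorem~\ref{thm:sharp} determines the best
such exponent for \eqref{model}: the gradient is in weak $L^4$ for every
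graph and without any sign condition, and $4$ cannot be increased.
Theorem~\ref{thm:counter} shows that the assumption on the time dependence
is not an artefact of the method. For the classical Stefan problem with a
merely continuous $F$, the gradient need not be in any $L^{2+\eps}_{\rm loc}$.
This is in contrast with the porous medium equation, for which
$F\in L^{2+\eps}$ suffices.

Let us describe the proof. There are no intrinsic cylinders and no parabolic
reverse H\"older inequality. We compare $v$ with its mean value $w$ over a
past time interval of length $s$. The convexity of $\Phi$ alone yields
\begin{equation}\label{intro:key}
  \iint \A(x,t,Dv)\cdot D(v-w)\dxdt\le Cs^\gamma
\end{equation}
for some $\gamma>0$, up to cut-off functions. Comparisons of this kind are
familiar from the existence theory, cf.\ \cite{AL,BLS}. If $\A$ is the
gradient of a time-independent convex integrand, \eqref{intro:key} directly
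gives fractional differentiability of $Dv$ in time. This is related to the
additional half derivative that Savar\'e \cite{Sa} found for subgradient
flows; see also \cite{FS} for the parabolic $p$-Laplacian. For general $\A$,
the left-hand side of \eqref{intro:key} has an antisymmetric part that is as
large as the coercive part. Our main observation is that this part is
controlled by the \emph{increments} in $s$ of the quantity to be estimated.
Widman's hole-filling trick \cite{Wi} can then be applied in the parameter
$s$, and $Dv$ again has a fractional time derivative. Since time averages of
$\partial_tu$ are bounded, interpolation shows that $\partial_tu$ is the
divergence of a field that is better than $L^{p'}$. The elliptic theory on
the time slices then finishes the proof. For linear systems, fractional time
derivatives were used to prove higher integrability, in a different way,
in \cite{ABES}.

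The counterexample is built from small pieces of ice that $F$ creates slowly
and that melt quickly. Melting produces large gradients, but only for a
short time. We fill the long waiting time with smaller copies of the same
process.

\section{Notation and the main results}

\subsection{Notation}
Throughout, $\Omega\subset\R^n$ is open and bounded, $1<p<\infty$, and
$p'=\frac p{p-1}$. Functions on $\Omega_T$ are extended by zero to
$\Omega\times\R$. Unless stated otherwise, $\iint$ and $\|\cdot\|_r$ refer
to $\Omega\times\R$, and $\langle f,g\rangle:=\iint f\cdot g\dxdt$. We write
\[
  f^\sigma(x,t):=f(x,t-\sigma),\qquad
  \delta_\sigma f:=f-f^\sigma,\qquad
  [f]_s:=\frac1s\int_0^sf^\sigma\ds,
\]
so that $\partial_t[f]_s=\delta_sf/s$. For $\xi,\xi_1,\xi_2\in\R^{Nn}$ we
let $P(\xi):=|\xi|^{p-2}\xi$ and
\begin{align*}
  d(\xi_1,\xi_2)&:=\big(P(\xi_1)-P(\xi_2)\big)\cdot(\xi_1-\xi_2),\\
  \mathfrak b[\xi_1,\xi_2]&:=\tfrac1p|\xi_1|^p-\tfrac1p|\xi_2|^p
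  -P(\xi_2)\cdot(\xi_1-\xi_2).
\end{align*}

\subsection{Assumptions and statement of the results}
Let $\Phi\colon\R^N\to(-\infty,\infty]$ be convex and not identically
$\infty$, and let $\beta:=\partial\Phi$. For $N=1$ this includes every
maximal monotone graph. The field
$\A\colon\Omega_T\times\R^{Nn}\to\R^{Nn}$ is measurable in $x$ and satisfies
$\A(x,t,0)=0$ and
\begin{equation}\label{struc}
\left\{\begin{array}{l}
  \big(\A(x,t,\xi_1)-\A(x,t,\xi_2)\big)\cdot(\xi_1-\xi_2)
  \ge\nu\,d(\xi_1,\xi_2),\\[3pt]
  |\A(x,t,\xi_1)-\A(x,t,\xi_2)|\le L|P(\xi_1)-P(\xi_2)|,\\[3pt]
  |\A(x,t,\xi)-\A(x,s,\xi)|\le L|t-s|^\gamma|\xi|^{p-1},
\end{array}\right.
\end{equation}
for a.e.\ $x$ and all values of the other variables. Here $0<\nu\le L$ and
$\gamma\in(0,1)$. No variational structure is assumed.

\begin{definition}
A pair $u\in L^\infty(\Omega_T,\R^N)$,
$v\in L^p(0,T;W^{1,p}(\Omega,\R^N))$ is a weak solution of \eqref{system}
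if $u\in\beta(v)$ a.e.\ and
\begin{equation}\label{weak}
  \iint\big(u\cdot\partial_t\phi-G\cdot D\phi\big)\dxdt=0,
  \qquad G:=\A(x,t,Dv)+F,
\end{equation}
for all $\phi\in C_0^\infty(\Omega_T,\R^N)$.
\end{definition}

We suppose that, for some $q>p'$ and $K\ge1$,
\begin{equation}\label{bounds}
  \|u\|_\infty+\|v\|_p+\|Dv\|_p+\|F\|_q
  +\sup_{0<\sigma<T}\sigma^{-\gamma}
  \|\delta_\sigma F\|_{L^{p'}(\Omega\times(\sigma,T))}\le K,
\end{equation}
and that \emph{one} of the following conditions holds.
\begin{itemize}
\item[(I)] There is $\kappa\in(0,1]$ such that
\[
  (u_1-u_2)\cdot(v_1-v_2)\ge K^{-1}|v_1-v_2|^{1+\frac1\kappa}
\]
whenever $u_i\in\beta(v_i)$ and $|u_i|\le\|u\|_\infty$.
\item[(II)] There is a closed subspace $X$ of $W^{1,p}(\Omega,\R^N)$
containing $W^{1,p}_0(\Omega,\R^N)$ such that $v(t)-v(s)\in X$ for a.e.\
$s,t\in(0,T)$, and \eqref{weak} holds for all products
$\phi=\zeta(t)\phi_o(x)$ with $\zeta\in C_0^\infty(0,T)$ and $\phi_o\in X$.
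In this case we put $\kappa:=1$.
\end{itemize}
For $N=1$, condition (I) just says that $\beta^{-1}$ is $\kappa$-H\"older
continuous. It holds with $\kappa=\min\{1,m\}$ for porous medium equations
and systems with any $m>0$, and with $\kappa=1$ for Stefan problems with any
set of phase transitions. Condition (II) puts no restriction on $\beta$. It
covers time-independent Dirichlet data as well as no-flux, mixed and
periodic boundary conditions. Some condition of this type is needed, as is
shown by $\beta=0$ and $v=f(t)x_1$ with $f\in L^p(0,T)$.

\begin{theorem}\label{thm:main}
Let $(u,v)$ be a weak solution of \eqref{system}, and assume \eqref{struc},
\eqref{bounds}, and either {\rm(I)} or {\rm(II)}. There are $\eps,\alpha>0$,
depending only on $n,N,p,\nu,L,\gamma,q,\kappa$, such that for every compact
$S\subset\Omega_T$
\begin{equation}\label{main-est}
  \iint_S|Dv|^{p+\eps}\dxdt
  +\sup_{\sigma>0}\,\sigma^{-\alpha}\iint_Sd(Dv,Dv^\sigma)\dxdt\le C.
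\end{equation}
The constant $C$ depends only on the same parameters and on $K,S,\Omega,T$.
In particular, in case {\rm(II)} the exponents and the constant are
independent of $\beta$.
\end{theorem}

For the model equations the exponent is explicit.

\begin{theorem}\label{thm:sharp}
In the setting of Theorem~\ref{thm:main}, let $\A(x,t,\xi)=|\xi|^{p-2}\xi$,
$F=0$ and $\|v\|_\infty\le K$. Let $S\subset\Omega_T$ be compact.
\begin{itemize}
\item[(a)] If {\rm(II)} holds, and $N=1$ or $p=2$, then
\[
  \sup_{\lambda>0}\lambda^{2p}\big|S\cap\{|Dv|>\lambda\}\big|\le C.
\]
\item[(b)] If {\rm(I)} holds and $p=2$, then
\[
  \sup_{\lambda>0}\lambda^{2+2\kappa}\big|S\cap\{|Dv|>\lambda\}\big|\le C.
\]
\end{itemize}
Here $C=C(n,N,p,\kappa,K,S,\Omega,T)$. If $p\in\{2,\dots,n\}$, there is a
scalar solution as in {\rm(a)} with $Dv\notin L^r_{\rm loc}$ for every
$r>2p$.
\end{theorem}

For example, every bounded local weak solution of the porous medium system,
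or of a multi-phase Stefan problem, has $Dv\in L^r_{\rm loc}$ for all $r<4$.
For the fast diffusion system the same holds for all $r<2+2m$, whether or
not $m$ is sub-critical. Under (II) the range is $r<4$ for every $m>0$, and
the bounds are uniform in $m$ as long as $K$ is.

\begin{theorem}\label{thm:counter}
Let $n\ge2$, $\Omega=(-1,1)^n$, $T=2$, and let $\beta$ be the Stefan graph
\[
  \beta(v)=v-1\ \mbox{ for }v<0,\qquad\beta(0)=[-1,0],\qquad
  \beta(v)=v\ \mbox{ for }v>0.
\]
There are a continuous field $F\colon\overline{\Omega_T}\to\R^n$ and a weak
solution of
\[
  \partial_tu-\Delta v=\Div F,\qquad u\in\beta(v),
\]
with $v$ continuous, bounded and non-negative, such that
$Dv\notin L^{2+\eps}(U)$ for every $\eps>0$ and every neighbourhood $U$ of
the point $(0,1)$.
\end{theorem}

\begin{remark}\upshape
Theorem~\ref{thm:main} does not contain the results for powers quoted in the
introduction, which allow measurable dependence on time. By
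Theorem~\ref{thm:counter}, no theorem for general graphs can allow this for
$F$. We leave open whether \eqref{struc}$_3$ can be dropped if $F=0$, and
whether the weak-type bounds in Theorem~\ref{thm:sharp} can be replaced by
strong ones. Obstacle constraints are not considered here.
\end{remark}

\section{Auxiliary material}

\subsection{Some elementary estimates}
We write $\approx$ for equivalence up to constants depending only on $p$.
It is well known, see e.g.\ \cite{DE}, that with
$V(\xi):=|\xi|^{\frac{p-2}2}\xi$
\begin{equation}\label{equiv}
\begin{gathered}
  |P(\xi_1)-P(\xi_2)|\approx(|\xi_1|+|\xi_2|)^{p-2}|\xi_1-\xi_2|,\\
  d(\xi_1,\xi_2)\approx\mathfrak b[\xi_1,\xi_2]
  \approx|V(\xi_1)-V(\xi_2)|^2
  \approx(|\xi_1|+|\xi_2|)^{p-2}|\xi_1-\xi_2|^2.
\end{gathered}
\end{equation}
In particular,
\begin{equation}\label{triangle}
  d(\xi_1,\xi_2)\le c\,d(\xi_1,\xi)+c\,d(\xi,\xi_2).
\end{equation}
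We also need the following form of Young's inequality from \cite{DE}.

\begin{lemma}\label{lem:young}
For every $\eps>0$ there is $c_\eps=c(p,\eps)$ such that
$|P(\xi_1)-P(\xi)|\,|\xi-\xi_2|$ is bounded by both
\[
  \eps\,d(\xi_1,\xi)+c_\eps d(\xi,\xi_2)
  \qquad\mbox{and}\qquad
  c_\eps d(\xi_1,\xi)+\eps\,d(\xi,\xi_2).
\]
Moreover, with $\theta:=\min\{\frac12,\frac1{p'}\}$ we have
\begin{equation}\label{P-by-d}
  \|P(f)-P(g)\|_{p'}\le c\Big(\iint d(f,g)\dxdt\Big)^\theta
  \big(\|f\|_p^p+\|g\|_p^p\big)^{\frac1{p'}-\theta}.
\end{equation}
\end{lemma}

\begin{proof}
The function $\omega(y):=(|\xi|+y)^{p-2}y$ is increasing. For
$0<\lambda<1$ it satisfies
$\omega(\lambda y)\le\lambda^{\min\{1,p-1\}}\omega(y)$ and
$\omega(y/\lambda)\le\lambda^{-\max\{1,p-1\}}\omega(y)$. With
$y_i:=|\xi_i-\xi|$ we have $|P(\xi_1)-P(\xi)|\approx\omega(y_1)$ and
$d(\xi_i,\xi)\approx\omega(y_i)y_i$. The first two bounds follow from
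\[
  \omega(y_1)y_2\le\mu\,\omega(y_1)y_1+\omega(y_2/\mu)y_2
\]
for small and for large $\mu>0$, respectively. If $p\le2$, then
$|P(f)-P(g)|^{p'}\le c\,d(f,g)$. If $p\ge2$, then
$|P(f)-P(g)|^2\le c\,d(f,g)(|f|+|g|)^{p-2}$. In both cases \eqref{P-by-d}
follows, in the second one by H\"older's inequality.
\end{proof}

\subsection{An interpolation lemma}
\begin{lemma}\label{lem:interpol}
Let $1\le a<b<\infty$, $\alpha>0$ and $s_1\in(0,1]$, and let $f$ be defined
on a set $Y$ of finite measure. Suppose that for every $s\in(0,s_1]$ there
is $f_s$ with $\|f-f_s\|_{L^a(Y)}\le Ms^\alpha$ and
$\|f_s\|_{L^b(Y)}\le M/s$. Then $f\in L^{a+\delta}(Y)$ for some
$\delta=\delta(a,b,\alpha)>0$, with a bound that depends only on
$a,b,\alpha,s_1,M$ and $|Y|$.
\end{lemma}

\begin{proof}
For large $\lambda$ take $s=\lambda^{-\theta}$ with
$\theta=\frac{b-a}{b+\alpha a}$. Chebyshev's inequality gives
\[
  |\{|f|>2\lambda\}|\le(Ms^\alpha/\lambda)^a+(M/s\lambda)^b
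  =(M^a+M^b)\lambda^{-a(1+\alpha\theta)}.\qedhere
\]
\end{proof}

\subsection{Elliptic estimates}
The first lemma is the theorem of Meyers \& Elcrat \cite{ME}, see also
\cite[Chapter~6]{Gi}.

\begin{lemma}\label{lem:meyers}
Let $\mathbf a(x,\xi)\cdot\xi\ge\nu|\xi|^p$ and
$|\mathbf a(x,\xi)|\le L|\xi|^{p-1}$. There is
$\eps_o=\eps_o(n,N,p,\nu,L)>0$ such that for $0<\eps\le\eps_o$, every weak
solution $z\in W^{1,p}(B_{2R},\R^N)$ of $\Div\mathbf a(x,Dz)=\Div H$
satisfies
\[
  \int_{B_R}|Dz|^{p+\eps}\dx\le
  c\Big(\int_{B_{2R}}|Dz|^p\dx\Big)^{\frac{p+\eps}p}
  +c\int_{B_{2R}}|H|^{\frac{p+\eps}{p-1}}\dx
\]
with $c=c(n,N,p,\nu,L,R)$.
\end{lemma}

The second one follows by scaling from the maximum principle and the
interior gradient bound for the $p$-Laplacian \cite{DiB,To}.

\begin{lemma}\label{lem:lipschitz}
Let $N=1$ or $p=2$. If $z\in W^{1,p}(B_{2\rho},\R^N)$ solves
$\Div P(Dz)=f\in L^\infty$ and $|z|\le M$ on $\partial B_{2\rho}$, then
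\[
  \sup_{B_\rho}|Dz|\le
  c(n,N,p)\Big(\frac M\rho+\big(\rho\|f\|_{L^\infty}\big)^{\frac1{p-1}}\Big).
\]
\end{lemma}

\section{An energy estimate in the time direction}\label{sec:energy}

From here to the end of Section~\ref{sec:hi}, we work under the assumptions
of Theorem~\ref{thm:main}. We fix a cut-off function
$\psi(x,t)=\eta(x)\zeta(t)$ with values in $[0,1]$. Here
$\zeta\in C_0^\infty(0,T)$, while $\eta\in C_0^\infty(\Omega)$ in case (I)
and $\eta\equiv1$ in case (II). Let $\tilde\psi$ be a second function of
this type that equals $1$ on $\spt\psi$. Choose $s_o\in(0,1]$ such that
$\tilde\psi=0$ for $t<2s_o$ and for $t>T-2s_o$. The symbol $\lesssim$
denotes an inequality up to a constant that depends on the cut-off functions
and on the quantities listed in Theorem~\ref{thm:main}, but not otherwise on
$\beta$.

In case (I) we put $X:=W_0^{1,p}(\Omega,\R^N)$. In both cases \eqref{weak}
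implies, for a.e.\ $t\in(\sigma,T)$,
\begin{equation}\label{steklov}
  \int_\Omega\delta_\sigma u(t)\cdot\phi\dx
  =-\sigma\int_\Omega[G]_\sigma(t)\cdot D\phi\dx
  \qquad\mbox{for all }\phi\in X.
\end{equation}
The relation $u\in\partial\Phi(v)$ gives
\begin{equation}\label{subgrad}
  u^\sigma\cdot\delta_\sigma v\le\delta_\sigma\Phi(v)\le u\cdot\delta_\sigma v
  \qquad\mbox{a.e.\ in }\Omega\times(\sigma,T).
\end{equation}
Since $u$ is bounded, $\Phi$ is Lipschitz continuous on the essential range
of $v$. Hence $\Phi(v)\in L^p(\Omega_T)$. We begin with the estimate of Alt
\& Luckhaus \cite{AL}.

\begin{lemma}\label{lem:AL}
For $0<\sigma\le s_o$ we have
\begin{equation}\label{AL}
  \iint_{\spt\psi}\delta_\sigma u\cdot\delta_\sigma v\dxdt\lesssim\sigma.
\end{equation}
In case {\rm(I)}, we also have
$\|\delta_\sigma v\|_{L^p(\spt\psi)}\lesssim\sigma^{\gamma_o}$ with
$\gamma_o:=\min\{\frac1p,\frac\kappa{1+\kappa}\}$.
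\end{lemma}

\begin{proof}
Take $\phi=\tilde\psi\,\delta_\sigma v$ in \eqref{steklov} and integrate in
time. The integrand on the left is non-negative by \eqref{subgrad}, and the
right-hand side is $\lesssim\sigma$. In case (I) we infer
$\iint_{\spt\psi}|\delta_\sigma v|^{1+1/\kappa}\dxdt\lesssim\sigma$.
Moreover, (I) implies $|\delta_\sigma v|\le(2K^2)^\kappa$ on $\spt\psi$.
These two bounds give the last claim.
\end{proof}

\begin{lemma}\label{lem:energy}
Let $\varphi=\psi^k$ with $k\in\{2,p\}$. For $0<s\le s_o$ and $w:=[v]_s$ we
have
\[
  \iint G\cdot D\big(\varphi(v-w)\big)\dxdt\lesssim s.
\]
\end{lemma}

\begin{proof}
Let $e:=u\cdot v-\Phi(v)$. The first inequality in \eqref{subgrad} is
equivalent to $\delta_\sigma u\cdot v\ge\delta_\sigma e$. The function
$\phi=\varphi(v-w)$ is admissible in \eqref{steklov}, and so
\[
  \iint[G]_\sigma\cdot D\big(\varphi(v-w)\big)\dxdt
  \le-\frac1\sigma\iint\varphi\,\delta_\sigma e\dxdt
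  +\frac1\sigma\iint\delta_\sigma u\cdot\varphi w\dxdt.
\]
We move the differences to the other factors and let $\sigma\downarrow0$.
This yields
\[
  \iint G\cdot D\big(\varphi(v-w)\big)\dxdt
  \le\iint\big[\partial_t\varphi\,(e-u\cdot w)
  -\varphi\,u\cdot\partial_tw\big]\dxdt.
\]
By the second inequality in \eqref{subgrad}, on $\spt\varphi$ we have
\[
  u\cdot\partial_tw=\tfrac1s\,u\cdot\delta_sv
  \ge\tfrac1s\,\delta_s\Phi(v)=\partial_t[\Phi(v)]_s.
\]
After an integration by parts, the right-hand side above is therefore at most
\[
  \iint\partial_t\varphi\,\big(e-u\cdot w+[\Phi(v)]_s\big)\dxdt
  =\frac1s\int_0^s\!\iint\partial_t\varphi\,
  \big(u\cdot\delta_\sigma v-\delta_\sigma\Phi(v)\big)\dxdt\ds.
\]
By \eqref{subgrad}, the last bracket lies between $0$ and
$\delta_\sigma u\cdot\delta_\sigma v$. The claim follows from \eqref{AL}.
\end{proof}

\section{A hole-filling inequality}\label{sec:hole}

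The next lemma is the core of the proof. It involves neither $\beta$ nor the
equation.

\begin{lemma}\label{lem:hole}
Let $\|\xi\|_p+\|a\|_{p'}\le M$ and $\gamma_1\in(0,1)$. Assume that for all
$\sigma>0$
\begin{align}
  &\langle\delta_\sigma a,\delta_\sigma\xi\rangle
  \ge\nu\iint d(\xi,\xi^\sigma)\dxdt-M\sigma^{\gamma_1},\label{H1}\\
  &\big\|\big(|\delta_\sigma a|-L|\delta_\sigma P(\xi)|\big)_+\big\|_{p'}
  \le M\sigma^{\gamma_1},\label{H2}\\
  &\big\langle a,\xi-[\xi]_\sigma\big\rangle\le M\sigma^{\gamma_1}.\label{H3}
\end{align}
Then there are $\alpha=\alpha(p,\nu,L,\gamma_1)\in(0,\gamma_1)$ and
$C=C(p,\nu,L,\gamma_1,M)$ such that
\[
  \iint d(\xi,\xi^\sigma)\dxdt\le C\sigma^\alpha
  \qquad\mbox{for all }\sigma>0.
\]
\end{lemma}

\begin{proof}
In this proof, constants $c$ depend only on $p,\nu,L$, while $C$ may also
depend on $\gamma_1$ and $M$. For $h\ne0$ we use the mollification
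\[
  R_hf:=\int_0^\infty e^{-\sigma}f^{h\sigma}\ds=(1+h\partial_t)^{-1}f.
\]
These resolvents are commuting contractions on $L^p$ and on $L^{p'}$. The
adjoint of $R_h$ is $R_{-h}$, and
\begin{equation}\label{resolvent}
  h\partial_tR_h=1-R_h,\qquad
  h\partial_hR_h=R_h^2-R_h,\qquad
  2R_hR_{-h}=R_h+R_{-h}.
\end{equation}
For $h>0$ we write $\xi_h:=R_h\xi$ and $\xi_{hh}:=R_h^2\xi$, and we define
\[
  D(\sigma):=\iint d(\xi,\xi^\sigma)\dxdt,\qquad
  E(h):=\tfrac1p\big(\|\xi\|_p^p-\|\xi_h\|_p^p\big).
\]

\emph{Step 1: Properties of $E$.}
For any $f\in L^p$ we have
\begin{equation}\label{exact}
  \langle P(R_hf),f-R_hf\rangle=\tfrac hp\iint\partial_t|R_hf|^p\dxdt=0.
\end{equation}
From this with $f=\xi$, and from the definition of $R_h$, we get
\[
  E(h)=\iint\mathfrak b[\xi,\xi_h]\dxdt
  =\int_0^\infty e^{-\sigma}\iint\mathfrak b[\xi^{h\sigma},\xi_h]\dxdt\ds.
\]
By \eqref{equiv} and \eqref{triangle} this gives
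$\int_0^\infty e^{-\sigma}D(h\sigma)\ds\le cE(h)$. The reverse inequality
follows from Jensen's inequality, since
$\mathfrak b[\xi,\xi_h]\approx\mathfrak b[\xi_h,\xi]$ and $\mathfrak b$ is
convex in its first argument. Thus
\begin{equation}\label{E-equiv}
  E(h)\approx\iint d(\xi,\xi_h)\dxdt
  \approx\int_0^\infty e^{-\sigma}D(h\sigma)\ds.
\end{equation}
By \eqref{triangle} we have
$D(\sigma_1+\sigma_2)\le cD(\sigma_1)+cD(\sigma_2)$. We integrate this in
two ways: over $\sigma_1+\sigma_2=h$, and against
$e^{-(\sigma_1+\sigma_2)/h}$. The result is
\begin{equation}\label{D-by-E}
  D(h)+\int_0^\infty\sigma e^{-\sigma}D(h\sigma)\ds\le cE(h).
\end{equation}
Finally, \eqref{resolvent} and \eqref{exact} with $f=\xi_h$ show that
\begin{equation}\label{E-prime}
  hE'(h)=\langle P(\xi_h),\xi_h-\xi_{hh}\rangle
  =\iint d(\xi_h,\xi_{hh})\dxdt.
\end{equation}
In particular, $E$ is non-decreasing. It is also bounded by $M^p$.

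\emph{Step 2: The symmetric part.}
Let $J(h):=\langle a,\xi-R_h\xi\rangle$ and $\Theta(h):=J(h)-J(-h)$. Since
$R_h\xi=\int_0^\infty\sigma e^{-\sigma}[\xi]_{h\sigma}\ds$ for $h>0$,
assumption \eqref{H3} gives $J(h)\le Ch^{\gamma_1}$. On the other hand, by
\eqref{H1} and \eqref{E-equiv},
\[
  2J(h)-\Theta(h)=J(h)+J(-h)
  =\int_0^\infty e^{-\sigma}
  \langle\delta_{h\sigma}a,\delta_{h\sigma}\xi\rangle\ds
  \ge\tfrac1cE(h)-Ch^{\gamma_1}.
\]
Consequently,
\begin{equation}\label{E-by-Theta}
  E(h)\le c|\Theta(h)|+Ch^{\gamma_1}.
\end{equation}

\emph{Step 3: The antisymmetric part.}
Write $R=R_h$ and $R^*=R_{-h}$, so that
$\Theta=\langle a,(R^*-R)\xi\rangle$. The last identity in \eqref{resolvent}
implies
\[
  R^*-R=-2R(1-R^*),\qquad R^*+R-2=-2(1-R)(1-R^*).
\]
Using the second identity in \eqref{resolvent}, we therefore find
\begin{align*}
  h^2\Big(\frac\Theta h\Big)'
  &=\big\langle a,(R^*-R)(R^*+R-2)\xi\big\rangle
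  =4\big\langle(1-R)^2a,\xi_h-\xi_{hh}\big\rangle\\
  &=4\int_0^\infty(2-\sigma)e^{-\sigma}
  \big\langle\delta_{h\sigma}a,\xi_h-\xi_{hh}\big\rangle\ds.
\end{align*}
By \eqref{H2} we may estimate $|\delta_{h\sigma}a|$ by
$L|\delta_{h\sigma}P(\xi)|$, at the cost of a term $Ch^{\gamma_1}$.
Lemma~\ref{lem:young} and \eqref{triangle} give
\begin{align*}
  |\delta_{h\sigma}P(\xi)|\,|\xi_h-\xi_{hh}|
  &\le\big(|P(\xi)-P(\xi_h)|+|P(\xi^{h\sigma})-P(\xi_h)|\big)|\xi_h-\xi_{hh}|\\
  &\le c\,\eps\big(d(\xi,\xi_h)+d(\xi,\xi^{h\sigma})\big)
  +2c_\eps d(\xi_h,\xi_{hh}).
\end{align*}
In view of \eqref{E-equiv}--\eqref{E-prime}, this shows
\[
  h^2\Big|\Big(\frac\Theta h\Big)'\Big|
  \le c\,\eps E(h)+c\,c_\eps\,hE'(h)+Ch^{\gamma_1}.
\]

\emph{Step 4: Filling the hole.}
Since $\Theta$ is bounded, $\Theta(h)/h\to0$ as $h\to\infty$. We integrate
the last inequality from $h$ to $\infty$, insert the result into
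\eqref{E-by-Theta}, and choose $\eps$ small. With some $c_1=c_1(p,\nu,L)$ we
obtain
\[
  E(h)\le h\int_h^\infty
  \big(\tfrac12E(\sigma)+c_1\sigma E'(\sigma)\big)\frac{\ds}{\sigma^2}
  +Ch^{\gamma_1}.
\]
Let $y(h):=h\int_h^\infty E(\sigma)\sigma^{-2}\ds$. Then $E\le y\le M^p$ and
\[
  h\int_h^\infty E'(\sigma)\frac{\ds}\sigma=y(h)-E(h)=hy'(h).
\]
Hence $(1+c_1)E\le(\frac12+c_1)y+Ch^{\gamma_1}$. It follows that
\[
  hy'=y-E\ge\alpha y-Ch^{\gamma_1}
  \qquad\mbox{with }
  \alpha:=\min\big\{\tfrac1{2+2c_1},\tfrac{\gamma_1}2\big\}.
\]
Integrating $(h^{-\alpha}y)'\ge-Ch^{\gamma_1-\alpha-1}$ from $h$ to $1$, we
arrive at $E(h)\le y(h)\le Ch^\alpha$ for $h\le1$. For $h>1$ this bound is
trivial. The claim now follows from \eqref{D-by-E}.
\end{proof}

We apply this to the localized gradient of our solution.

\begin{lemma}\label{lem:time}
Let $\xi:=\psi Dv$. There are $\alpha,\alpha_1>0$, depending only on
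$p,\nu,L,\gamma,\kappa$, such that for $0<\sigma\le s_o$
\[
  \iint d(\xi,\xi^\sigma)\dxdt\lesssim\sigma^\alpha,\qquad
  \|\delta_\sigma P(\xi)\|_{p'}+\|\delta_\sigma(\psi^{p-1}G)\|_{p'}
  \lesssim\sigma^{\alpha_1}.
\]
\end{lemma}

\begin{proof}
Let $\mathcal A:=\A(x,t,Dv)$ and $a:=\psi^{p-1}\mathcal A$. We verify
\eqref{H1}--\eqref{H3} with $\gamma_1:=\min\{\gamma,p-1,\gamma_o\}$. We have
\begin{align*}
  \delta_\sigma\xi&=\psi\,\delta_\sigma Dv+e_1,\\
  \delta_\sigma P(\xi)&=\psi^{p-1}\delta_\sigma P(Dv)+e_2,\\
  \delta_\sigma a&=\psi^{p-1}\big(\A(x,t,Dv)-\A(x,t,Dv^\sigma)\big)+e_3,
\end{align*}
where $e_1=(\delta_\sigma\psi)Dv^\sigma$,
$e_2=\delta_\sigma(\psi^{p-1})P(Dv^\sigma)$, and
\[
  e_3=\psi^{p-1}\big(\A(x,t,Dv^\sigma)-\mathcal A^\sigma\big)
  +\delta_\sigma(\psi^{p-1})\mathcal A^\sigma.
\]
By \eqref{struc} and the smoothness of $\psi$,
\[
  \|e_1\|_p+\|e_2\|_{p'}+\|e_3\|_{p'}\lesssim\min\{1,\sigma^{\gamma_1}\}.
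\]
We apply the first two conditions in \eqref{struc} to the leading terms, and
H\"older's inequality to the errors. This gives \eqref{H1} and \eqref{H2}.

It is enough to check \eqref{H3} for parameters $s\le s_o$. Let $w=[v]_s$
and $\varphi=\psi^p$. Since $\|[\xi]_s-\psi Dw\|_p\lesssim s$, the quantity
$\langle a,\xi-[\xi]_s\rangle$ differs by at most a multiple of $s$ from
\[
  \big\langle\varphi\mathcal A,D(v-w)\big\rangle
  =\big\langle G,D(\varphi(v-w))\big\rangle
  -\big\langle G,(v-w)\otimes D\varphi\big\rangle
  -\big\langle\varphi F,D(v-w)\big\rangle.
\]
The first term on the right is $\lesssim s$ by Lemma~\ref{lem:energy}. The
second one vanishes in case (II), and is of order $s^{\gamma_o}$ in case (I)
by Lemma~\ref{lem:AL}. The third one is the mean over $\sigma\in(0,s)$ of
$\langle\delta_{-\sigma}(\varphi F),Dv\rangle$, so it is of order $s^\gamma$
by \eqref{bounds}. This proves \eqref{H3}.

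Lemma~\ref{lem:hole} now yields the first assertion. The second one follows
from \eqref{P-by-d}, \eqref{H2}, and
$\|\delta_\sigma(\psi^{p-1}F)\|_{p'}\lesssim\sigma^{\gamma_1}$.
\end{proof}

\section{Proof of the higher integrability}\label{sec:hi}

\subsection{The general gradient estimate}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose $\psi=1$ in a neighbourhood of $S$. Then Lemma~\ref{lem:time} bounds
the second term in \eqref{main-est} for small $\sigma$, and for the
remaining $\sigma$ the bound is trivial.

For the first term it suffices to consider sets $B_R\times I$ with
$B_{4R}\Subset\Omega$ and $I=(t_1,t_2)\Subset(0,T)$. We choose $\psi$ and
$s_1\in(0,s_o]$ such that $\psi=1$ on $B_{4R}\times(t_1-s_1,t_2)$. Let
$\vartheta\in C_0^\infty(B_{4R})$ equal $1$ on $B_{2R}$, and define
\[
  H(t):=D\Delta^{-1}\Div\big(\vartheta G(t)\big)\qquad\mbox{in }\R^n.
\]
Then $\Div H(t)=\Div G(t)$ in $B_{2R}$. The operator $D\Delta^{-1}\Div$ is
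bounded on $L^{p'}(\R^n)$ by the Calder\'on--Zygmund theorem. Hence
Lemma~\ref{lem:time} gives
\[
  \|H-[H]_s\|_{L^{p'}(B_{2R}\times I)}\lesssim s^{\alpha_1}
  \qquad\mbox{for }0<s\le s_1.
\]
On the other hand, by \eqref{steklov} we have, for a.e.\ $t\in I$,
\[
  \Div\big(\vartheta[G]_s\big)
  =\tfrac1s\,\vartheta\,\delta_su+[G]_sD\vartheta=:g_s.
\]
The function $g_s(t)$ is supported in $B_{4R}$, and
$\|g_s(t)\|_{L^{p'}}\lesssim1/s$ uniformly in $t$. Now $[H]_s(t)$ is the
convolution of $g_s(t)$ with the gradient of the fundamental solution of the
Laplacian, which is bounded by $c|x|^{1-n}$. By Young's convolution
inequality,
\[
  \|[H]_s\|_{L^b(B_{2R}\times I)}\lesssim1/s
  \qquad\mbox{with }b:=p'\big(1+\tfrac1n\big).
\]
Lemma~\ref{lem:interpol} therefore provides $\delta>0$ such that
$\|H\|_{L^{p'+\delta}(B_{2R}\times I)}\lesssim1$.

The same lemma applies to $\mu(t):=\|P(\xi(t))\|_{L^{p'}(\Omega)}$, where
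$\xi=\psi Dv$. Indeed, $\|\mu-[\mu]_s\|_{L^{p'}(I)}\lesssim s^{\alpha_1}$ by
Lemma~\ref{lem:time}, and $[\mu]_s\lesssim1/s$. Thus
$\|\mu\|_{L^{p'+\delta}(I)}\lesssim1$.

For a.e.\ $t\in I$, the function $v(t)$ solves the elliptic system
\[
  \Div\A(x,t,Dv)=\Div(H-F)\qquad\mbox{in }B_{2R}.
\]
We choose $\eps\in(0,\eps_o]$ with
$r:=\frac{p+\eps}{p-1}\le\min\{p'+\delta,q\}$. Lemma~\ref{lem:meyers} gives
\[
  \int_{B_R}|Dv(t)|^{p+\eps}\dx
  \lesssim\mu(t)^r+\int_{B_{2R}}|H(t)-F(t)|^r\dx.
\]
Integration over $I$ completes the proof.
\end{proof}

\subsection{The explicit exponent}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}, {\rm(a)} and {\rm(b)}]
We may assume that $S\subset S'\times I$ with a compact $S'\subset\Omega$
and $I\Subset(0,T)$, and that $\psi=1$ in a neighbourhood of
$S'\times\overline I$. Let $\varphi=\psi^2$, and recall that $\kappa=1$ in
case (a). We first show that
\begin{equation}\label{sharp-time}
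  \frac1s\int_0^s\iint\varphi\,d(Dv,Dv^\sigma)\dxdt\ds\lesssim s^\kappa
  \qquad\mbox{for }0<s\le s_o.
\end{equation}
We have
\[
  P(Dv)\cdot\delta_\sigma Dv
  =\mathfrak b[Dv^\sigma,Dv]+\tfrac1p\delta_\sigma|Dv|^p,
  \qquad
  \Big|\iint\varphi\,\delta_\sigma|Dv|^p\dxdt\Big|\lesssim\sigma.
\]
By Lemma~\ref{lem:energy} and \eqref{equiv}, the left-hand side of
\eqref{sharp-time} is therefore
\[
  \lesssim s+\frac1s\int_0^s
  \iint|Dv|^{p-1}|D\varphi|\,|\delta_\sigma v|\dxdt\ds.
\]
In case (a) we have $D\varphi=0$, and \eqref{sharp-time} follows. In case
(b), let $r:=1+\frac1\kappa\ge2$ and
$y(\sigma):=\|\varphi^{1/r}\delta_\sigma v\|_r$. Since $p=2$ and
$|D\varphi|\lesssim\varphi^{1/r}$, the inner double integral is
$\lesssim y(\sigma)$. We take $\phi=\varphi\,\delta_\sigma v$ in
\eqref{steklov} and use (I) and $\delta_\sigma v=\sigma\partial_t[v]_\sigma$.
This gives
\begin{align*}
  K^{-1}y(\sigma)^r
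  &\le-\sigma\big\langle D[v]_\sigma,D(\varphi\,\delta_\sigma v)\big\rangle\\
  &=\frac{\sigma^2}2\iint\partial_t\varphi\,|D[v]_\sigma|^2\dxdt
  -\sigma\big\langle D[v]_\sigma,\delta_\sigma v\otimes D\varphi\big\rangle
  \lesssim\sigma^2+\sigma y(\sigma).
\end{align*}
Hence $y(\sigma)\lesssim\sigma^{2/r}+\sigma^\kappa\lesssim\sigma^\kappa$,
and \eqref{sharp-time} holds in this case too.

Now let $\lambda$ be large, and put $\rho:=1/\lambda$ and $s:=\lambda^{-p}$.
Cover $S'$ by balls $B_\rho(x_i)$ such that the balls $B_i:=B_{2\rho}(x_i)$
have bounded overlap and $\varphi=1$ on $B_i\times I$. For a.e.\ $t\in I$,
let $z\in v(t)+W^{1,p}_0(B_i,\R^N)$ solve
\[
  \Div P(Dz)=\tfrac1s\,\delta_su(t)=\Div[P(Dv)]_s(t)\qquad\mbox{in }B_i.
\]
Lemma~\ref{lem:lipschitz} gives $|Dz|\le C_1\lambda$ in $B_\rho(x_i)$, with
$C_1=C_1(n,N,p,K)\ge1$. We test the equation with $v(t)-z$ and apply
Lemma~\ref{lem:young}:
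\begin{align*}
  \int_{B_i}d(Dv,Dz)\dx
  &=\frac1s\int_0^s\int_{B_i}\delta_\sigma P(Dv)\cdot D(v-z)\dx\ds\\
  &\le\frac12\int_{B_i}d(Dv,Dz)\dx
  +\frac cs\int_0^s\int_{B_i}d(Dv,Dv^\sigma)\dx\ds.
\end{align*}
At points of $B_\rho(x_i)$ where $|Dv|>2C_1\lambda$, we have
$d(Dv,Dz)\ge\lambda^p/c$. We sum over $i$, integrate over $I$, and use
\eqref{sharp-time}. The result is
\[
  \lambda^p\big|S\cap\{|Dv|>2C_1\lambda\}\big|
  \lesssim s^\kappa=\lambda^{-p\kappa}.
\]
This is the claim for large $\lambda$. For bounded $\lambda$ it is trivial.
\end{proof}

\subsection{Optimality of the exponent}
It remains to prove the last assertion of Theorem~\ref{thm:sharp}. We use a
Hele-Shaw flow in which a cylindrical hole closes, in the spirit of the
focusing example in \cite{DP}. Let $p\in\{2,\dots,n\}$, $\Omega=(-2,2)^n$
and $\Phi(v)=\operatorname{dist}(v,[0,1])$. Write $x=(x',x'')$ with
$x'\in\R^p$. Define radii $a(t)<b(t)$ by
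\[
  a'=-(a\Lambda)^{1-p},\qquad b'=(b\Lambda)^{1-p},\qquad
  \Lambda:=\log\frac ba,\qquad a(0)=\tfrac12,\quad b(0)=1.
\]
The sum $a^p+b^p$ is constant, so $b<2$, and $a$ reaches $0$ at a finite
time $t_*$. For $t<t_*$ let
\[
  v:=\min\Big\{1,\frac1\Lambda\log_+\frac{|x'|}a\Big\},\qquad
  u:=\one_{\{|x'|>b\}}-\one_{\{|x'|<a\}}.
\]
For $t_*\le t<T:=t_*+1$ let $v:=1$ and $u:=\one_{\{|x'|>b(t_*)\}}$. Then
$u\in\partial\Phi(v)$, and $\int_\Omega|Dv|^p\dx\le c\Lambda^{1-p}$ is
bounded. On $\{a<|x'|<b\}$ the field
$P(Dv)=\Lambda^{1-p}(x',0)/|x'|^p$ is divergence free, and the equations for
$a$ and $b$ are exactly the jump conditions. Thus $(u,v)$ is a weak
solution, and (II) holds with $X=W^{1,p}(\Omega)$. We integrate over
$\{a<|x'|<2a\}$ and use $a$ as the time variable. For every neighbourhood
$U$ of $(0,t_*)$ and some $a_o>0$, this gives
\[
  \iint_U|Dv|^r\dxdt\ge
  c\int_0^{a_o}(a\Lambda)^{-r}\,a^p\,(a\Lambda)^{p-1}\,\mathrm da.
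\]
Since $\Lambda$ grows only logarithmically as $a\downarrow0$, the integral
diverges for $r>2p$. \qed

\section{A counterexample for the Stefan problem}\label{sec:counter}

In this section we prove Theorem~\ref{thm:counter}. It suffices to treat
$n=2$, because the solution can be extended constantly in the other
variables. We use Bogovskii's theorem \cite{Bo}: on a square $Q'$ there is a
bounded linear right inverse $\mathcal B$ of the divergence, from the
functions in $L^3(Q')$ with mean value zero into $W_0^{1,3}(Q',\R^2)$. In
particular, $\mathcal Bf$ extends by zero to a continuous field with
$\sup|\mathcal Bf|\le c\|f\|_{L^3}$.

\subsection{Periodic solutions without heat capacity}
Let $Q:=(-2,2)^2$. By a \emph{cycle} of period $T_o$ we mean a triple
$(\chi,v,F)$ of bounded functions on $\R^2\times\R$ that are $T_o$-periodic
in time, vanish for $x\notin Q$, and have the following properties.
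\begin{itemize}
\item[(i)] We have $\chi\ge0$, $v\ge0$, $\chi v=0$, and
$-\partial_t\chi=\Delta v+\Div F$ in distributions.
\item[(ii)] The function $v$ is Lipschitz continuous and belongs to
$C^1(\R;L^3(\R^2))$. The field $F$ is continuous, and $|F|\le1$.
\item[(iii)] Both $v$ and $F$ vanish for $t$ near $0$.
\end{itemize}
One should think of $\chi$ as the density of ice. By (i) and (iii), $\chi$
does not depend on $t$ near $t=0$. For $r>2$ we call
\[
  e_r:=\frac1{|Q|T_o}\int_0^{T_o}\!\!\int_Q|Dv|^r\dxdt<\infty
\]
the \emph{yield} of the cycle.

\begin{lemma}\label{lem:cycles}
For every $r>2$ there are cycles with arbitrarily large yield.
\end{lemma}

\begin{proof}
Suppose that the supremum $\mathcal E$ of all yields is finite. Fix a cycle
$(\chi_*,v_*,F_*)$ with period $T_*$ and yield $e_*$. Let $0<\rho<\frac14$,
$\Lambda:=\log\frac2\rho$, and $Z:=\{1-\rho<|x|<1\}$. We build a new cycle
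from a melting phase, a freezing phase, and two short transfers. Near the
ends of each phase, $v$ and $F$ will vanish.

\emph{Step 1: Melting.}
Fix $f_o\in C_0^\infty(0,1)$ with $0\le f_o\le1$ and $f_o=1$ on
$[\frac14,\frac34]$. For a small absolute constant $c_o\in(0,1)$ let
\[
  f(t):=\frac{c_o}\Lambda f_o\Big(\frac t{T_1}\Big),\qquad
  a(t)^2:=\rho^2-2\int_0^tf(\sigma)\ds.
\]
The duration $T_1$ is determined by $a(T_1)=\rho/2$, so that
$T_1\ge\frac38\rho^2$. Let $\eta\in C_0^\infty(B_{3/4})$ be a non-negative
function with $\eta=1$ on $B_{1/2}$. Let $k(x):=1$ on $B_{1-\rho}$,
$k(x):=\pi(1-|x|^2)/|Z|$ on $Z$, and $k(x):=0$ outside $B_1$, so that $k$ is
continuous. For $0\le t\le T_1$ we define
\begin{gather*}
  \chi:=\one_{B_{a}}+\Big(1+\frac{\pi(\rho^2-a^2)}{|Z|}\Big)\one_Z,\qquad
  v:=f\,\eta\,\log_+\frac{|x|}a,\\
  G:=f\,k\,\frac x{|x|^2}\one_{\{|x|>a\}},\qquad F:=G-Dv.
\end{gather*}
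Since $aa'=-f$, both $-\partial_t\chi$ and $\Div G$ are equal to
\[
  \frac fa\,\mathcal H^1|_{\partial B_a}-\frac{2\pi f}{|Z|}\one_Z.
\]
The field $F$ vanishes in $B_{1/2}$. It is continuous and bounded by
$cf\Lambda$, which is at most $1$ if $c_o$ is small. Thus (i) and (ii) hold
in this phase. For $a<|x|<2a$ and $t\in[\frac14T_1,\frac34T_1]$ we have
$|Dv|\ge c_o/(2\Lambda\rho)$. Therefore
\begin{equation}\label{melt}
  \int_0^{T_1}\!\!\int_Q|Dv|^r\dxdt\ge c(r)\,T_1\Lambda^{-r}\rho^{2-r}.
\end{equation}
Let $\chi^0$ and $\chi^1$ be the values of $\chi$ at the times $0$ and
$T_1$. The field
\[
  W:=\int_0^{T_1}G\dt
  =\tfrac12k\,\big(\min\{|x|,\rho\}^2-\tfrac14\rho^2\big)_+\frac x{|x|^2}
\]
is continuous. It satisfies $\Div W=\chi^0-\chi^1$ and
$|W|\le\rho^2/(2\max\{|x|,\rho\})$.

\emph{Step 2: Freezing.}
This phase has duration $\rho$. Choose $\theta$ with $\theta(0)=0$,
$\theta(\rho)=1$, $\theta'\in C_0^\infty(0,\rho)$ and
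$0\le\theta'\le2/\rho$. The triple
$\big(\chi^1+\theta(\chi^0-\chi^1),\,0,\,-\theta'W\big)$ leads from $\chi^1$
back to $\chi^0$. It has no ice outside $B_\rho\cup Z$, and its third
component is bounded by $\min\{1,\rho/|x|\}$.

We use the room that is left to run small copies of the given cycle. Let
$Q_i=x_i+\ell Q$ be those squares of a grid of mesh $4\ell$ that lie in
$Q\setminus\overline{B_\rho\cup Z}$. For $j\in\N$ put $\tau:=\rho/(jT_*)$
and $\lambda_i:=\inf_{Q_i}(1-\rho/|x|)\ge0$, and define
\[
  (\chi_i,v_i,F_i)(x,t):=
  \Big(\frac{\lambda_i\tau}\ell\chi_*,\ \lambda_i\ell v_*,\ \lambda_iF_*\Big)
  \Big(\frac{x-x_i}\ell,\frac t\tau\Big).
\]
These triples satisfy (i) and complete exactly $j$ periods in the time
$\rho$. Let
\[
  \omega:=\sum_i\chi_i(\cdot,0)-m_o\one_Z,
\]
where the constant $m_o\ge0$ is chosen such that $\int\omega\dx=0$. For
fixed $\ell$ we have $m_o\to0$ and $\|\omega\|_{L^\infty}\to0$ as
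$j\to\infty$. We take $j$ so large that $m_o\le1$. The freezing phase is
\[
  \chi:=\chi^1+\theta(\chi^0-\chi^1)-m_o\one_Z+\sum_i\chi_i,\qquad
  v:=\sum_iv_i,\qquad F:=-\theta'W+\sum_iF_i.
\]
It satisfies (i) and (ii), and it leads from $\chi^1+\omega$ to
$\chi^0+\omega$. Moreover,
\begin{equation}\label{freeze}
  \int_0^\rho\!\!\int_Q|Dv|^r\dxdt=\rho\,e_*\sum_i\lambda_i^r|Q_i|.
\end{equation}

\emph{Step 3: Closing the cycle.}
Before freezing we pass from $\chi^1$ to $\chi^1+\omega$ by the triple
$(\chi^1+\tilde\theta\omega,\,0,\,-\tilde\theta'\mathcal B\omega)$. Here
$\tilde\theta$ increases smoothly from $0$ to $1$, is constant near the
ends, and satisfies $\tilde\theta'\sup|\mathcal B\omega|\le1$. This can be
done in the time $2\sup|\mathcal B\omega|$, which tends to $0$ as
$j\to\infty$. After freezing we pass from $\chi^0+\omega$ to $\chi^0$ in the
same way.

The four phases together form a cycle, so its yield is at most $\mathcal E$.
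As $\ell\downarrow0$, the sum in \eqref{freeze} converges to
\[
  \int_{Q\setminus(B_\rho\cup Z)}\Big(1-\frac\rho{|x|}\Big)^r\dx
  \ge|Q|-C(r)\rho.
\]
We add \eqref{melt} and \eqref{freeze}. Then we let $j\to\infty$,
$\ell\downarrow0$ and $e_*\to\mathcal E$, in this order. This gives
\[
  |Q|(T_1+\rho)\,\mathcal E\ge c(r)\,T_1\Lambda^{-r}\rho^{2-r}
  +\rho\big(|Q|-C(r)\rho\big)\mathcal E.
\]
The terms $|Q|\rho\,\mathcal E$ cancel. Since $\rho^2\le\frac83T_1$, we
conclude that $\mathcal E\ge c'(r)\Lambda^{-r}\rho^{2-r}$ with $c'(r)>0$. For
$\rho\downarrow0$ this contradicts $\mathcal E<\infty$.
\end{proof}

\subsection{Restoring the heat capacity}

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
Let $(\chi,v,F)$ be a cycle. Choose a non-negative
$\vartheta\in C_0^\infty(2Q\setminus\overline Q)$ with $\int\vartheta\dx=1$.
Put $m(t):=\int v(t)\dx$ and $H:=\mathcal B(\partial_tv-m'\vartheta)$, where
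$\mathcal B$ now refers to $2Q$. By (ii) and (iii), the field $H$ is
continuous, periodic in time, and zero for $t$ near $0$. For
$\lambda,\ell>0$ define
\[
  \hat v:=\lambda\ell v,\qquad
  \hat\chi:=\lambda\ell^{\frac12}\chi+\lambda\ell\,m\vartheta,\qquad
  \hat F:=\lambda F+\lambda\ell^{\frac12}H,\qquad
  \hat u:=\hat v-\hat\chi,
\]
where $v,\chi,m,\vartheta,F,H$ are evaluated at $(x/\ell,t/\ell^{3/2})$.
A direct computation using (i) gives
\[
  \partial_t\hat u-\Delta\hat v=\Div\hat F,\qquad\hat\chi\hat v=0.
\]
For small $\ell$ we have $0\le\hat\chi\le1$, $0\le\hat v\le\lambda$ and
$|\hat F|\le2\lambda$. In particular, $\hat u\in\beta(\hat v)$ for the
Stefan graph. Since $\partial_t\hat v=0$ a.e.\ on $\{\hat v=0\}$, we have
$\hat u\,\partial_t\hat v=\frac12\partial_t\hat v^2$. Testing the equation
with the Lipschitz function $\hat v$ therefore shows
\begin{equation}\label{counter-energy}
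  \iint|D\hat v|^2\dxdt\le\iint|\hat F|^2\dxdt
\end{equation}
over each period.

Now choose disjoint closed squares $S_j\subset\Omega\setminus\{0\}$ that
shrink to the origin. Let $I_j:=(1,1+\frac1j)$, $\lambda_j:=\frac1j$ and
$r_j:=2+\frac1j$. By Lemma~\ref{lem:cycles} there is a cycle with
\[
  \tfrac18\lambda_j^{r_j}e_{r_j}|S_j|\,|I_j|\ge j.
\]
We apply the above scaling to this cycle, with $\lambda=\lambda_j$ and with
a small $\ell$ for which translates of $2\ell Q$ tile $S_j$. In each tile we
run a whole number of periods, which fill at least half of $I_j$. Before and
after these periods we put $v=0$ and $F=0$, and keep $u$ constant in time.
Outside the squares $S_j$ we put $u=v=0$ and $F=0$.

In this way we obtain bounded functions $u\in\beta(v)$ and $F$ that solve
$\partial_tu-\Delta v=\Div F$. Both $v$ and $F$ are continuous because
$\lambda_j\to0$, and $Dv\in L^2(\Omega_T)$ by \eqref{counter-energy}.
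Finally, for every $\eps>0$ and all $j>1/\eps$,
\[
  \iint_{S_j\times I_j}|Dv|^{2+\eps}\dxdt
  \ge\iint_{S_j\times I_j}\big(|Dv|^{r_j}-1\big)\dxdt
  \ge j-|S_j|\,|I_j|.
\]
The sets $S_j\times I_j$ shrink to the point $(0,1)$, and the theorem follows.
\end{proof}

\end{document}
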